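\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\def\la{\langle}
\def\ra{\rangle}
\def\tl{\tilde\lambda}
\def\txi{\tilde\xi}
\def\Res{\mathop{\rm Res}}

\begin{document}

\begin{center}
{\bf\large SUBLEADING SOFT THEOREM FOR FORM FACTORS IN PLANAR $\mathcal N=4$ SYM TO ALL LOOPS}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The subleading soft theorem for 1/2-BPS form factors and for amplitudes in planar $\mathcal N=4$ SYM is derived to all loops, including all powers of the logarithm of the soft energy $\delta$. We assume the Wilson loop operator product expansion and the standard form of the soft expansion. The correction to the tree-level theorem obeys a differential equation that does not depend on the operator, the multiplicity or the helicities, and it is given by one contour integral. Leading logarithms are summed in every helicity sector. Next-to-leading ones are summed for MHV stress tensor form factors and MHV amplitudes. At every logarithmic order the resummed correction behaves as $\delta\sqrt{\log(1/\delta)}$, with a universal coefficient that we find to all orders in the coupling.
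\end{abstract}

\tableofcontents

\section{Introduction}

Planar $\mathcal N=4$ super Yang-Mills (SYM) theory is the four-dimensional gauge theory in which scattering is best understood. Its amplitudes and form factors are dual to null Wilson loops, and integrability controls their collinear limits at any coupling. Much less is known about their soft limits beyond leading power.

Let the particle $s$, lying between $a$ and $b$ in a color-ordered tree superamplitude, become soft. Then \cite{Low,Casali}
\begin{gather}
A_{n+1}=(S_1+S_2)A_n+\dots,\qquad S_1=\frac{\la ab\ra}{\la as\ra\la sb\ra},\nonumber\\
S_2=\frac{\tl_s\cdot\partial_{\tl_a}+\eta_s\cdot\partial_{\eta_a}}{\la as\ra}
+\frac{\tl_s\cdot\partial_{\tl_b}+\eta_s\cdot\partial_{\eta_b}}{\la sb\ra}.\label{tree}
\end{gather}
Both terms receive loop corrections. Those of the leading term are known through three loops even in QCD \cite{three}. For the subleading term, the divergent one-loop part was found in \cite{BDN} and an effective theory description in \cite{LNS}. The complete one-loop result in massless QCD was given in \cite{CES}. In planar $\mathcal N=4$ SYM, ref.~\cite{BHST} obtained the one-loop result for MHV amplitudes, and the logarithms for NMHV amplitudes at six and seven points.

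The closest earlier work at higher loops is by Alday and Strominger \cite{AS}. They applied the Wilson loop operator product expansion (OPE) to the soft limit. For the remainder function of MHV amplitudes they found the highest logarithm $\delta\log^L\delta$ at $L$ loops, where $\delta$ measures the soft energy. Lower powers of the logarithm were left open.

Form factors were considered by Bork and Onishchenko \cite{BO}. They proved \eqref{tree} for the two lowest 1/2-BPS supermultiplets. They also computed the one-loop logarithms for MHV stress tensor form factors with three and four legs and for the Konishi form factor with three legs.

In this paper we determine the structure of the subleading term at all loops, for every power of the logarithm. The result, eqs.~\eqref{soft}, \eqref{main} and \eqref{infty}, holds for any number of legs, any helicities and any 1/2-BPS supermultiplet, and for amplitudes. It has four consequences.
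\begin{enumerate}
\item The logarithms obey the universal evolution equation \eqref{evol}. At order N$^j$LL only $2j+1$ new coefficients enter, and they are fixed by $j$-loop data.
\item The leading logarithms (LL) are given by a first-order differential operator acting on the tree-level form factor, eq.~\eqref{LL}. The all-loop result of \cite{AS} corresponds to its MHV case.
\item The next-to-leading logarithms (NLL) of MHV stress tensor form factors and MHV amplitudes are given by \eqref{NLL} and \eqref{Ca} for all multiplicities.
\item When the logarithm is large, the non-universal coefficients drop out at every logarithmic order. What remains, eq.~\eqref{deep}, involves only the lower-point form factor and grows as $\sqrt{\log(1/\delta)}$ relative to the tree-level term.
\end{enumerate}

As in \cite{AS}, we start from the OPE. The further step is to use that the soft limit is an endpoint of two collinear limits, $s\parallel a$ and $s\parallel b$, and to solve the condition that the two expansions agree. This is close in spirit to the mirror axiom of \cite{BSV1}. The solution lives on the sheet of the gluon dispersion relation found in \cite{BB}; a related continuation was used for the Regge limit in \cite{BCS}. The derivation rests on two inputs, stated in section \ref{inputs}, which we do not prove.

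The paper is organized as follows. Section 2 fixes the notation and the inputs. The soft theorem is derived in section 3. In section 4 we sum the first two towers of logarithms and compare with known results. Section 5 treats the limit of a large logarithm. Three appendices contain auxiliary computations.

\section{Form factors in planar $\mathcal N=4$ SYM}

\subsection{Finite part and soft kinematics}

Let $Z_n$, $n\ge3$, be the color-ordered super form factor of a 1/2-BPS supermultiplet $\mathcal T_{\bf p}$ carrying momentum $q$. Everything below applies equally to superamplitudes. We use $g^2=g_{YM}^2N_c/16\pi^2$ and denote the cusp anomalous dimension by $\Gamma=4g^2-8\zeta_2g^4+\dots$. Write
\begin{equation}
Z_n=\frac{\mathcal D_n\,H_n}{\la12\ra\cdots\la n1\ra},\qquad H_n=e^{\Gamma f_n/4}\,\mathcal R_n .
\end{equation}
Here $f_n$ is the one-loop MHV stress tensor form factor (or MHV amplitude) divided by its tree value, with the usual factor $c_\Gamma$ and the poles in the regulator removed. The product $\mathcal D_ne^{\Gamma f_n/4}$ is the BDS factor \cite{BDS}, so $\mathcal D_n$ is a known product of functions of the $s_{i,i+1}$ and contains all divergences. The factor $\mathcal R_n$ contains the remainder function, the ratio function and the supermomentum delta functions. We study the finite function $H_n$.

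Order the legs as $\dots,a',a,s,b,b',\dots$ and decompose
\begin{equation}
\lambda_s=\xi_a\lambda_a+\xi_b\lambda_b,\qquad \tl_s=\txi_a\tl_a+\txi_b\tl_b,\qquad
\eta_s=\txi_a\eta_a+\txi_b\eta_b+\chi .
\end{equation}
With $P=p_a+p_s+p_b$ define
\begin{equation}
\alpha=\frac{s_{sb}}{P^2}=e^{-2\sigma},\qquad \beta=\frac{s_{as}}{P^2}=e^{-2\tau},\qquad
\delta=\sqrt{\alpha\beta},\qquad \Lambda=\log\frac{-P^2}{\mu^2}.
\end{equation}
In the soft limit $\xi,\txi,\chi=O(\delta^{1/2})$, and $p_s=\alpha p_a+\beta p_b+k+O(\delta^2)$. The transverse part is
\begin{equation}
k=\xi_b\txi_a\,\lambda_b\tl_a+\xi_a\txi_b\,\lambda_a\tl_b,\qquad
\xi_b\txi_a\simeq\delta e^{i\phi},\qquad \xi_a\txi_b\simeq\delta e^{-i\phi}.
\end{equation}

The subleading term is built from the following quantities, all linear in $k$:
\begin{gather}
v_a=\frac{k\cdot p_{a'}}{p_a\cdot p_{a'}},\qquad v_b=\frac{k\cdot p_{b'}}{p_b\cdot p_{b'}},\qquad v=v_a+v_b,\\
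\mathcal B_a=\xi_b\txi_a\big(\lambda_b\cdot\partial_{\lambda_a}-\tl_a\cdot\partial_{\tl_b}-\eta_a\cdot\partial_{\eta_b}\big),\qquad
\nabla_a=\mathcal B_a+\frac\Gamma4\Lambda v_a .
\end{gather}
The operator $\mathcal B_a$ generates a BCFW shift. The operators $\mathcal B_b$ and $\nabla_b$ follow from $a\leftrightarrow b$. We measure logarithms by
\begin{equation}
X=\frac\Gamma2\sigma,\qquad Y=\frac\Gamma2\tau .
\end{equation}
The order N$^j$LL is the coefficient of $g^{2j}$ at fixed $X$ and $Y$.

We need two ways of passing from $n+1$ to $n$ legs. The inverse soft shift $\tl_i\to\tl_i+\xi_i\tl_s$, $\eta_i\to\eta_i+\xi_i\eta_s$ for $i=a,b$ gives
\begin{equation}
H_n^{\rm is}=(1+S_2/S_1)H_n+O(\delta^2).
\end{equation}
Alternatively one can keep the direction of $b$ and set $\hat p_b=p_b/(1-\beta)$, $\hat p_a=P-\hat p_b$. This differs from the inverse soft shift by the BCFW shift that removes the term $\xi_b\txi_a\tl_a$ from $\tl_b$. Hence the value of $H_n$ at this point is
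\begin{equation}\label{Ha}
H_n^{[a]}=H_n^{\rm is}+\mathcal B_aH_n+O(\delta^2).
\end{equation}

\subsection{Collinear and soft expansions}\label{inputs}

{\bf Input I: the OPE at twist one.} The edges $a,s,b$ of the dual Wilson loop are completed to a null pentagon, and $\hat a,\hat b$ to a null square, as in appendix \ref{aB}. Let $f^{\rm pent}$ and $f^{\rm sq}$ be their one-loop finite parts. For $\chi=0$ the pentagon carries no $R$-charge, so at twist one it emits only the two gluonic flux tube excitations. For $\beta\to0$ at fixed $\alpha$ the OPE \cite{AGMSV,BSV1,BCCSV,STW,BT} gives, up to logarithms in the error term,
\begin{equation}\label{OPE}
H_{n+1}=e^{\frac\Gamma4(f^{\rm pent}-f^{\rm sq})}\Big[H_n^{[a]}
+\sum_\pm e^{\pm i\phi'}\!\int\!\frac{du}{2\pi}\,\varrho_\pm(u)\,e^{-E(u)\tau'+i\mathsf p(u)\sigma'}+O(\beta)\Big].
\end{equation}
Here $E=1+O(g^2)$ and $\mathsf p=2u+O(g^2)$ are the energy and momentum of the gluon \cite{Basso}, recalled in appendix \ref{aA}. In the soft limit the primed variables differ from $\sigma,\tau,\phi$ by constants that depend on the hard momenta.

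All information about the operator and the remaining legs is in $\varrho_\pm$. We use only that $\varrho_\pm$ are power series in $g^2$ and that each order of the integral can be evaluated by residues.

For $\chi\ne0$ we need only ordinary collinear factorization. It says that the bracket in \eqref{OPE} tends to $H_n^{\rm is}$ as $\beta\to0$, up to a term of fourth order in $\chi$. The same statements hold with $a\leftrightarrow b$, $\sigma\leftrightarrow\tau$.

The OPE is conjectural. It has been tested for amplitudes in MHV and non-MHV sectors \cite{BSV1,BSV2} and for MHV form factors of $\mathcal T_{\bf p}$ \cite{STW,BT}. For non-MHV form factors we assume that it applies to the periodic super Wilson loop of \cite{Harmony}.

\medskip\noindent{\bf Input II: the form of the soft expansion.} At each loop order $H_{n+1}$ has a joint asymptotic expansion in the powers $\alpha^{i/2}\beta^{j/2}$, $i,j\ge0$, with coefficients polynomial in $\sigma$ and $\tau$.

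This is the form given by the expansion by regions when the only regions are hard, soft, and collinear to $a$ or $b$. See \cite{CES} for one loop and \cite{Ma} for the regions at higher loops.

\section{Soft theorem at all loops}

\subsection{Two collinear channels}

In appendix \ref{aB} we show that the prefactor in \eqref{OPE} is
\begin{align}
e^{\frac\Gamma4(f^{\rm pent}-f^{\rm sq})}&=\mathcal S\,\Big[1+v_a\Big(\frac\Gamma4\Lambda+X-Y\Big)+o(\delta)\Big],\label{pref}\\
\log\mathcal S&=\frac\Gamma4\Big[-\frac12\log^2\frac{-s_{as}s_{sb}}{\mu^2P^2}-\zeta_2+(\alpha+\beta)\Lambda+(\alpha-\beta)\log\frac\beta\alpha\Big].\label{S}
\end{align}
The factor $\mathcal S$ is symmetric under $a\leftrightarrow b$.

Expand $H_{n+1}/\mathcal S-H_n^{\rm is}$ through order $\delta$ as in Input II. By \eqref{Ha}, \eqref{OPE} and \eqref{pref} there are no terms with $j=0$. By the other channel there are none with $i=0$. A term containing $\chi$ is of order $\delta$ or larger only if $i+j\le1$, so all such terms are absent. Only the $\chi$-independent term with $i=j=1$ survives. Calling it $T$, we have
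\begin{equation}\label{soft}
H_{n+1}=\mathcal S\,\big[(1+S_2/S_1)H_n+T+o(\delta)\big].
\end{equation}

Let $F_a$ be the $\alpha^{1/2}\beta^{1/2}$ term of the gluon contribution to \eqref{OPE}, and $F_b$ its counterpart in the other channel. Both are linear in $k$. The two channels give
\begin{equation}\label{TF}
T=[\nabla_a+(X-Y)v_a]H_n+F_a=[\nabla_b-(X-Y)v_b]H_n+F_b .
\end{equation}
Their agreement is the crossing relation
\begin{equation}\label{cross}
F_a-F_b=-\big[(X-Y)\,v+\nabla_a-\nabla_b\big]H_n .
\end{equation}

At tree level $T=t_1\,\xi_b\txi_a+t_2\,\xi_a\txi_b$, with $t_{1,2}$ independent of $s$. On the poles $\xi_a=0$ and $\xi_b=0$ of $S_1$, factorization on the three-point $\overline{\rm MHV}$ amplitude gives $H_{n+1}=H_n^{\rm is}$. So $t_1=t_2=0$, which is \eqref{tree} for any ${\bf p}$. With superscripts denoting loop orders, this means
\begin{equation}\label{seed}
F_a^{(0)}=-\mathcal B_aH_n^{(0)},\qquad F_b^{(0)}=-\mathcal B_bH_n^{(0)} .
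\end{equation}

\subsection{Evolution equation}

Since $\mathsf p=2u+O(g^2)$, the term of order $e^{-\sigma}$ in \eqref{OPE} is the residue at $u=i/2$. Put
\begin{equation}
w=\tfrac12+iu,\qquad x[w]=\tfrac12\big(w+\sqrt{w^2+4g^2}\big),\qquad x=x[w],\qquad \bar x=-\frac{g^2}{x[1-w]},
\end{equation}
with the branch $x[w]=w+g^2/w+\dots$.

Let $\gamma_m$ be the coefficients that solve the BES equation \cite{BES}. The ratios $\nu_m=\gamma_m/g^m$ are power series in $g^2$, with $\nu_1=\Gamma/2g^2=2+O(g^2)$ and $\nu_m=O(g^2)$ for $m\ge2$. Let $\nu_-(x)$ and $\nu_+(x)$ be the odd and even parts of $\sum_{m\ge1}\nu_mx^m$. Near $u=i/2$ the dispersion relation reads (appendix \ref{aA})
\begin{equation}\label{disp}
\kappa\equiv1+i\mathsf p=\nu_-(x)+\nu_+(\bar x),\qquad
\bar\kappa\equiv1-E=\nu_-(\bar x)+\nu_+(x).
\end{equation}
Adding $x-g^2/x=w$ and $\bar x-g^2/\bar x=1-w$ gives
\begin{equation}\label{curve}
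x\bar x\,(1-x-\bar x)+g^2(x+\bar x)=0 .
\end{equation}

Residues are invariant under the change of variable $w=x-g^2/x$, order by order in $g^2$. We absorb the Jacobian, the constant shifts of $\sigma,\tau,\phi$ and the factors $\delta e^{\pm i\phi}$ into one function $\rho$:
\begin{equation}\label{res}
F_a=\Res_{x=0}\,\frac{dx}{x}\,\rho(x)\,e^{\sigma\kappa+\tau\bar\kappa},\qquad
\rho=\sum_{L\ge0}g^{2L}\sum_m\rho_{L,m}\,x^m .
\end{equation}
For each $L$ the sum over $m$ is bounded below, because $F_a^{(L)}$ is a polynomial in $\sigma$.

The linear part of the map $(x,\bar x)\mapsto(\kappa,\bar\kappa)$ is $\nu_1$ times the identity, so the map can be inverted as a power series. Define commuting operators $\mathsf x,\bar{\mathsf x}$ by
\begin{equation}
\partial_\sigma=\nu_-(\mathsf x)+\nu_+(\bar{\mathsf x}),\qquad
\partial_\tau=\nu_-(\bar{\mathsf x})+\nu_+(\mathsf x).
\end{equation}
They are power series in $\partial_\sigma,\partial_\tau$ without constant term, and they terminate on polynomials. Under the residue in \eqref{res} they act as multiplication by $x$ and $\bar x$.

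By \eqref{curve} the operator $\mathcal P$ below annihilates $F_a$. It is symmetric under $\sigma\leftrightarrow\tau$ and has no constant term, so it also annihilates $1$ and $\sigma-\tau$. From \eqref{TF} we obtain
\begin{equation}\label{evol}
\mathcal P\,T=0,\qquad
\mathcal P=\mathsf x\bar{\mathsf x}\,(1-\mathsf x-\bar{\mathsf x})+g^2(\mathsf x+\bar{\mathsf x}).
\end{equation}
This equation holds to all loops. At LL accuracy it is the telegraph equation $(\partial_X\partial_Y+\partial_X+\partial_Y)T=0$.

Next we show by induction that $F_a^{(L)}$ has total degree at most $L$ in $\sigma,\tau$. At $g=0$ we have
\[
\mathcal P^{(0)}=\tfrac14\partial_\sigma\partial_\tau\big[1-\tfrac12(\partial_\sigma+\partial_\tau)\big],
\]
and the bracket is invertible on polynomials and preserves their degree. Every higher order of $\mathcal P$ lowers the degree by at least one. So $\mathcal PF_a=0$ and the induction hypothesis imply that $\partial_\sigma\partial_\tau F_a^{(L)}$ has degree at most $L-2$. This bounds all monomials containing both variables. The degree in $\tau$ is at most $L$ because $\bar\kappa=O(g^2)$. For the same reason the degree of $F_b^{(L)}$ in $\sigma$ is at most $L$, and \eqref{cross} transfers this bound to $F_a^{(L)}$. This completes the induction. In particular $T$ is a power series in $g^2$, $X$ and $Y$.

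The bound restricts the poles of $\rho$:
\begin{equation}\label{pole}
\rho_{L,m}=0\quad\mbox{for}\quad m<-L .
\end{equation}
To see this, give $x$ and $g^2$ weight $1$, and give $\sigma$ and $\tau$ weight $-1$. Every monomial of $\sigma\kappa+\tau\bar\kappa$ then has non-negative weight. If \eqref{pole} holds below $L$ loops, these lower orders of $\rho$ contribute to $F_a^{(L)}$ only terms of degree at most $L$. The remaining contribution is $\sum_{m\le0}\rho_{L,m}(2\sigma)^{-m}/(-m)!$. Its degree is the order of the pole, and \eqref{pole} follows.

\subsection{Solution of the crossing relation}

Because of \eqref{pole} we can substitute $x=g^2/\hat x$ without producing negative powers of the coupling:
\begin{equation}\label{rhohat}
\rho=\sum_{j\ge0}g^{2j}\sum_{L\ge0}\rho_{L,j-L}\,\hat x^{L-j}.
\end{equation}
Set $z=\hat x-g^2/\hat x=-w$, so that $\hat x=x[z]$. Since $x[z]$ is odd, \eqref{disp} becomes $\kappa=\frac\Gamma2h(z)$ and $\bar\kappa=\frac\Gamma2h(-1-z)$, where
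\begin{equation}\label{h}
h(z)=\frac2\Gamma\Big[\nu_-\Big(\frac{g^2}{x[z]}\Big)+\nu_+\Big(\frac{g^2}{x[1+z]}\Big)\Big]
=\frac1z-\frac{g^2}{z^3}+O(g^4).
\end{equation}
Each order of $h$ is a rational function with poles only at $z=0,-1$. At infinity
\begin{equation}\label{hinf}
h=\frac1z+\frac{2g^2\gamma_2}{\Gamma}\,\frac1{z^2}+O(z^{-3}).
\end{equation}

The residue in \eqref{res} extracts the term independent of $x$, which is also the term independent of $\hat x$. The exchange $a\leftrightarrow b$ acts as $z\to-1-z$. Therefore
\begin{equation}
F_a=\Res_{z=0}\Omega_ae^{\Phi},\qquad F_b=-\Res_{z=-1}\Omega_be^{\Phi},\qquad
\Phi=Xh(z)+Yh(-1-z).
\end{equation}
Here $\Omega_a\,dz=\rho\,d\hat x/\hat x$. Each order in $g^2$ of $\Omega_a$ is a Laurent series at $z=0$ with a pole of finite order, and likewise for $\Omega_b$ at $z=-1$. These formulas are identities between power series in $g^2,X,Y$.

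We now show that $\Omega_a$ and $\Omega_b$ are expansions of one function. At each order in $g^2$, let $\Omega$ be the rational function that has the principal part of $\Omega_a$ at $0$, that of $\Omega_b$ at $-1$, no other poles, and the value $-vH_n$ at infinity. The sum of its two residues is $F_a-F_b$ at $X=Y=0$. So \eqref{cross} gives
\begin{equation}\label{infty}
\Omega(z)=-vH_n-\frac{(\nabla_a-\nabla_b)H_n}{z}+O(z^{-2}),\qquad z\to\infty .
\end{equation}
Since $\Phi=(X-Y)/z+O(z^{-2})$, the sum of the residues of $\Omega e^\Phi$ at $0$ and $-1$ is exactly the right-hand side of \eqref{cross}. Subtracting it from \eqref{cross}, we get
\begin{equation}
\Res_{z=0}\,(\Omega_a-\Omega)e^\Phi+\Res_{z=-1}(\Omega_b-\Omega)e^\Phi=0 ,
\end{equation}
where both differences are regular at the respective points.

Suppose the differences do not both vanish, and take the lowest order in $g^2$ at which this happens. At that order $\Phi$ can be replaced by $X/z-Y/(1+z)$. For $Y=0$ the second residue is zero. The first is $\sum_mr_mX^{m+1}/(m+1)!$, where $r_m$ are the Taylor coefficients of $\Omega_a-\Omega$. Hence all $r_m$ vanish. Setting $X=0$ shows in the same way that $\Omega_b=\Omega$. This contradicts the supposition.

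We conclude that the soft theorem \eqref{soft} holds to all loops with
\begin{equation}\label{main}
\boxed{\;T=[\nabla_a+(X-Y)v_a]H_n+\oint_{z=0}\frac{dz}{2\pi i}\;\Omega(z)\,e^{Xh(z)+Yh(-1-z)}\;}
\end{equation}
Here $h$ is the universal function \eqref{h}. The function $\Omega$ is independent of $X$ and $Y$ and obeys \eqref{infty}. At each order in $g^2$ it is rational, with poles only at $0$ and $-1$.

By \eqref{rhohat}, the principal part of $\Omega$ at $z=0$ at order $g^{2j}$ is fixed by the lower orders of $\Omega$ and by the $j+1$ coefficients $\rho_{L,j-L}$ with $0\le L\le j$. The pole at $z=-1$ adds $j+1$ more, and \eqref{infty} imposes one relation. So the whole N$^j$LL tower involves $2j+1$ new coefficients, each linear in $k$. They are determined by the twist-one terms through $j$ loops.

\section{Resummation and some examples}

\subsection{Leading logarithms}

At $j=0$ the poles of $\Omega$ are simple, and their residues are given by \eqref{seed}:
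\begin{equation}\label{Om0}
\Omega^{(0)}=-\Big(v+\frac{\mathcal B_a}{z}-\frac{\mathcal B_b}{1+z}\Big)H_n^{(0)} .
\end{equation}
In terms of $t=z/(1+z)$ the exponential is a generating function of Bessel functions:
\begin{gather}
e^{X/z-Y/(1+z)}=e^{X/t+Yt-X-Y}=\sum_{m\in\mathbb Z}\mathcal I_m\,t^{-m},\nonumber\\
\mathcal I_m=e^{-X-Y}(X/Y)^{m/2}I_{|m|}\big(2\sqrt{XY}\big).
\end{gather}
Its residues against $dz$, $dz/z$ and $dz/(1+z)$ are
\begin{equation}
U\equiv\sum_{m\ge1}m\,\mathcal I_m,\qquad \sum_{m\ge0}\mathcal I_m,\qquad \sum_{m\ge1}\mathcal I_m .
\end{equation}
Using $\sum_m\mathcal I_m=1$ and $\sum_mm\,\mathcal I_m=X-Y$, we find
\begin{equation}\label{LL}
T_{\rm LL}=\sum_{m\ge1}\Big[\mathcal I_{-m}\,(\mathcal B_a-m\,v_a)+\mathcal I_m\,(\mathcal B_b-m\,v_b)\Big]H_n^{(0)} .
\end{equation}
The same operator applies in all helicity sectors. Its one-loop term is
\begin{equation}\label{oneloop}
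T^{(1)}\big|_{\log}=\big[\log\beta\,(v_a-\mathcal B_a)+\log\alpha\,(v_b-\mathcal B_b)\big]H_n^{(0)} .
\end{equation}

\subsection{Next-to-leading logarithms}

Consider MHV stress tensor form factors or MHV amplitudes. Then $H_n^{(0)}$ consists of delta functions, which $\mathcal B_{a,b}$ annihilate, and there is no twist-one term at tree level. We divide $F_{a,b}$, $\rho$ and $\Omega$ by $H_n$. By \eqref{Om0} the one-loop terms are
\begin{equation}
F_a^{(1)}=-2v\sigma+C_a,\qquad F_b^{(1)}=-2v\tau+C_b .
\end{equation}
The constants $C_{a,b}$ are computed for all $n$ in appendix \ref{aC}.

Since $\rho_{0,m}=0$, eq.~\eqref{rhohat} gives
\[
\rho\,\frac{d\hat x}{\hat x}=\Big[-v+g^2\Big(\frac{C_a}{\hat x}+\mbox{regular}\Big)+O(g^4)\Big]d\hat x .
\]
We insert $d\hat x=(1-g^2/z^2+\dots)\,dz$ and treat the pole at $z=-1$ in the same way. This gives
\begin{equation}
\Omega=-v+g^2\Big[\frac{v}{z^2}+\frac{v}{(1+z)^2}+\frac{C_a}{z}-\frac{C_b}{1+z}\Big]+O(g^4).
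\end{equation}
Under the integral, $1/z$ acts as $\partial_X$ and $1/(1+z)$ as $-\partial_Y$. Including the $O(g^2)$ term of \eqref{h}, we obtain through NLL
\begin{equation}\label{NLL}
F_a=-vU+g^2\Big[C_a\partial_X+C_b\partial_Y+v\big(\partial_X^2+\partial_Y^2+X\partial_X^3+Y\partial_Y^3\big)\Big]U .
\end{equation}
For example, $U=X-XY+\frac12XY(X+Y)+\dots$ gives the two-loop logarithms
\begin{equation}\label{two}
F_a^{(2)}=4v\,\sigma\tau+2\,(v-C_b+2\zeta_2v)\,\sigma+2\,(v-C_a)\,\tau+\mbox{const}.
\end{equation}

The case $n=2$ of the MHV stress tensor form factor is degenerate. No transverse vector exists to contract with $k$, so $T=0$ at every loop order.

\subsection{Comparison with known results}

{\it One loop.} In the MHV sector, \eqref{S} and \eqref{oneloop} give the terms
\[
(v_a+2\alpha)\log s_{as}+(v_b+2\beta)\log s_{sb},
\]
besides the leading-power soft factor evaluated with $s_{ab}$. This is eq.~(4.5) of \cite{BHST}. The resulting coefficient $v+2\alpha+2\beta$ of $\log\delta$ also agrees with the three- and four-point stress tensor results of \cite{BO}.

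{\it Leading logarithms.} Expanding the residue gives
\begin{equation}
U=X-\sum_{r,l\ge1}\frac{(r+l-2)!}{(r-1)!\,(l-1)!}\,\frac{(-X)^r(-Y)^l}{r!\,l!}.
\end{equation}
The homogeneous parts are proportional to Narayana polynomials, as found for MHV amplitudes in \cite{AS}.

{\it The two-loop hexagon.} Here it is convenient to use the OPE variables of the hexagon. A constant shift of $\sigma,\tau$ changes only the constant in \eqref{cross}, so \eqref{two} still applies. The twist-one term is \eqref{OPE} with $\varrho_\pm$ equal to the measure of \cite{BSV1}. Near $w=0$,
\begin{gather}
\varrho_\pm=-\frac{\pi g^2}{w(1-w)\sin\pi w}\Big[1+g^2\Big(-\frac3{w^2}+\frac1w+2\zeta_2-1+O(w)\Big)+\dots\Big],\nonumber\\
\kappa=2w+2\pi g^2\cot\pi w+\dots,\qquad \bar\kappa=-2g^2\big(1+w+O(w^2)\big)+\dots .
\end{gather}
At one loop the residue gives $v=2\cos\phi\,e^{-\sigma-\tau}$ and $C_a=-v$. By symmetry $C_b=-v$. At two loops the residue, in units of $v$ and up to a constant, is
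\begin{multline}
4\tau(1+\sigma)-2\sigma(2\sigma^2+2\sigma+1-\zeta_2)+\big[4\sigma^3+4\sigma^2+2(3+\zeta_2)\sigma\big]\\
=4\sigma\tau+4\tau+4(1+\zeta_2)\sigma .
\end{multline}
This agrees with \eqref{two}. The square bracket comes from the two-loop measure, which did not enter our derivation.

{\it An NMHV example.} Take the five-gluon amplitude in which only $a$ and $b$ have positive helicity, so that $H_5^{(0)}\propto[ab]^4\prod_i\la i\,i+1\ra/[i\,i+1]$. Then
\[
\mathcal B_aH_5^{(0)}=\xi_b\txi_a\Big(\frac{\la a'b\ra}{\la a'a\ra}+\frac{[ab']}{[bb']}\Big)H_5^{(0)}=v_+H_5^{(0)},\qquad
\mathcal B_bH_5^{(0)}=v_-H_5^{(0)},
\]
where $v_\pm$ are the $e^{\pm i\phi}$ parts of $v$. So \eqref{Om0} multiplies the MHV terms $-v_\pm$ by $[(1+z)/z]^{\pm1}$. In the hexagon OPE this component differs from the MHV one by the known factors $(x[w]\,x[1-w]/g^2)^{\pm1}$ \cite{BSV2}. In our variables these equal $(x[1+z]/x[z])^{\pm1}$, which agrees at leading order.

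\section{Limit of a large logarithm}

We now take $N=X+Y\to\infty$ with $M=X-Y$ bounded, separately at each order N$^j$LL. All estimates in this section refer to the coefficient of a fixed power of $g^2$, and the overall factor $\delta$ is understood.

The function $\Omega e^\Phi$ is analytic away from $z=0,-1$, including at infinity. We move both contours onto the line $z=-\frac12+it$. The contributions of the large arcs to the half-difference of the two residues amount to subtracting $\Omega(\infty)$:
\begin{equation}\label{line}
\frac{F_a+F_b}2=-\,{\rm P.V.}\!\int_{-\infty}^\infty\frac{dt}{2\pi}\,\Big[\Omega\,e^{Nh_++Mh_-}-\Omega(\infty)\Big].
\end{equation}
Here $h_\pm$ are the even and odd parts in $t$ of $h(-\frac12+it)$. By \eqref{hinf},
\begin{equation}
h_+=-\frac{2\Delta/\Gamma}{t^2+\frac14}+O\big((1+t^2)^{-2}\big),\qquad \Delta=\frac\Gamma4+g^2\gamma_2 .
\end{equation}
At order $g^0$ the first term is exact and $2\Delta/\Gamma=\frac12$.

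Only the even part of $\Omega e^{Mh_-}$ contributes to \eqref{line}, and it equals $\Omega(\infty)+O((1+t^2)^{-1})$. Replace it by $\Omega(\infty)$, and replace $h_+$ by its first term. With $\omega=N/(t^2+\frac14)$, the error in the integrand is bounded by $e^{-\omega/2}/(1+t^2)$ times a polynomial in $\omega$. It is therefore at most a constant times $e^{-\omega/4}/(1+t^2)$, whose integral is $O(N^{-1/2})$.

The remaining integral depends only on $c=2\Delta N/\Gamma=\Delta\log(1/\delta)$:
\begin{equation}
\int_{-\infty}^{\infty}\frac{dt}{2\pi}\Big[1-e^{-c/(t^2+1/4)}\Big]
=c\,e^{-2c}\big[I_0(2c)+I_1(2c)\big]=\sqrt{\frac c\pi}+O(c^{-1/2}).
\end{equation}
The first equality follows by differentiating in $c$ and substituting $t=\frac12\tan\theta$. The asymptotic expansion may be differentiated in $c$, so it holds at each order in $g^2$.

Averaging the two forms of \eqref{TF} and using \eqref{infty}, we arrive at
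\begin{equation}\label{deep}
T=\Big[-v\sqrt{\frac{\Delta}{\pi}\log\frac1\delta}+\frac{\nabla_a+\nabla_b}{2}
+\frac\Gamma8(v_a-v_b)\log\frac\beta\alpha\Big]H_n+O\big(\delta\,N^{-1/2}\big),
\end{equation}
where
\begin{equation}
\Delta=g^2-\frac{\pi^2}3g^4+\Big(\frac{11\pi^4}{45}+4\zeta_3\Big)g^6+\dots .
\end{equation}
The poles of $\Omega$, which carry the process-dependent data, have dropped out. The one-loop term $g^2v\log\delta$ has turned into a square root.

The derivative terms in \eqref{deep} have a simple meaning. At tree level one helicity component of $k$ is absorbed by $a$ and the other by $b$. The operator $\frac12(\mathcal B_a+\mathcal B_b)$ changes this so that each neighbor absorbs $k/2$.

We have derived \eqref{deep} only order by order. The following comparison suggests that it also describes the gluon contribution at finite coupling. By \eqref{hinf}, $\kappa+\bar\kappa\simeq(8\Delta/\Gamma^2)\kappa^2$ at large $z$. At strong coupling $E^2-\mathsf p^2=2$ gives $\kappa+\bar\kappa\simeq\kappa^2$, and $\Gamma\simeq2g$, so $\Delta\simeq g^2/2$. At $\sigma=\tau$ our formula then predicts $F_a\simeq-vg\sqrt{\tau/\pi}$. The minimal surface result for the hexagon \cite{AGMSV,BSV1} is
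\begin{equation}
-4g\cos\phi\int\frac{d\theta}{\pi\cosh^22\theta}\,e^{-2\tau\cosh(\theta-i\pi/4)}
\simeq-2\cos\phi\,e^{-2\tau}\,g\sqrt{\frac\tau\pi},
\end{equation}
where the saddle point coincides with the double pole at $\theta=i\pi/4$. The two expressions agree, including the normalization.

\section{Conclusion}

We have derived the subleading soft theorem for 1/2-BPS form factors and amplitudes in planar $\mathcal N=4$ SYM at all loop orders, assuming the twist-one OPE and the joint expansion of section \ref{inputs}. The correction to the tree-level theorem is the contour integral \eqref{main}, whose exponent is fixed by the BES equation. We evaluated it at LL in all helicity sectors, at NLL for MHV stress tensor form factors and MHV amplitudes, and at all logarithmic orders when the logarithm is large.

Two questions remain open. The argument would cover the Konishi supermultiplet if its form factors obeyed \eqref{OPE}, but we do not know such an expansion for unprotected operators. A proof of \eqref{deep} at finite coupling would require control of the sum over $j$, which we have not established.

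\appendix

\section{Gluon dispersion relation near $u=i/2$}\label{aA}

This appendix rederives, in the form we need, the continuation of \cite{BB}. Following eqs.~(3.17)--(3.20) of \cite{BCS}, let
\begin{gather}
E_\ell(u)=\ell+\int_0^\infty\frac{dt}tK(t)\big(e^{-\ell t/2}\cos ut-1\big),\nonumber\\
\mathsf p_\ell(u)=2u+\int_0^\infty\frac{dt}tK(-t)\,e^{-\ell t/2}\sin ut,\qquad
K(t)=\frac{\gamma_+-e^{-t}\gamma_-}{1-e^{-t}} .
\end{gather}
Here $\gamma_\pm$ are the sums of $2m\gamma_mJ_m(2gt)$ over even and odd $m\ge1$. The gluon has $E=E_1$ and $\mathsf p=\mathsf p_1$, and $\Gamma=2g\gamma_1$. The BES equation states that $E_0=\mathsf p_0=0$ on $[-2g,2g]$. Its matrix form is
\begin{equation}
\gamma_m+\sum_{l\ge1}K_{ml}\gamma_l=2g\,\delta_{m1},\qquad
K_{ml}=2l(-1)^{l(m+1)}\int_0^\infty\frac{dt}t\,\frac{J_m(2gt)J_l(2gt)}{e^t-1}.
\end{equation}
From $|J_m(2gt)|\le(gt)^m/m!$ we get $|K_{ml}|\le\zeta_2(2g)^{m+l}$. Hence, for small $g$, $\gamma_m=2g\delta_{m1}+O(g^2(2g)^m)$ uniformly in $m$, and $\nu_\pm(x)$ converge for $|x|<\frac12$. The first iteration gives $\gamma_2=4\zeta_3g^4+\dots$.

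Let $w=iy$ with $|y|<2g$, approached from the right. Subtracting $E_0(y)=0$ from $E_1$ and $\mathsf p_0(y)=0$ from $\mathsf p_1$, we find
\begin{equation}
1-E=\int_0^\infty\frac{dt}{2t}\,e^{wt}\big(\gamma_+-e^{-t}\gamma_-\big),\qquad
1+i\mathsf p=\int_0^\infty\frac{dt}{2t}\,e^{wt}\big(\gamma_-+e^{-t}\gamma_+\big).
\end{equation}
Now use $\int_0^\infty\frac{dt}t\,mJ_m(2gt)\,e^{-rt}=(g/x[r])^m$ with $r=-w+0$ and with $r=1-w$. On the segment $x[-w+0]=g^2/x[w+0]$, and \eqref{disp} follows there.

By analyticity \eqref{disp} extends to a neighborhood of the segment whose size is independent of $g$. It can therefore be expanded in $g^2$ at fixed small $w\neq0$.

\section{The pentagon and the square}\label{aB}

Let $y_1,\dots,y_4$ be the consecutive cusps bounding the edges $a,s,b$. Let $y_*=y_1+r\,p_{a'}$, with $r=-P^2/(2P\cdot p_{a'})$, be the point on the line of $a'$ that is null separated from $y_4$. The pentagon has cusps $y_1,y_2,y_3,y_4,y_*$. The square has cusps $y_1$, $y_o=y_4+\hat p_b$, $y_4$, $y_*$.

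In cyclic order, the two-particle invariants of the pentagon are
\[
s_{as},\qquad s_{sb},\qquad (1-\beta)\,r\,s_{a'\hat a},\qquad P^2,\qquad r\,s_{a'a}.
\]
Those of the square are $P^2$ and $r\,s_{a'\hat a}$. With $L_i=\log(-s_i/\mu^2)$, the one-loop finite parts are \cite{BDS}
\begin{equation}
f^{\rm sq}=-2L_1L_2+\pi^2,\qquad
f^{\rm pent}=\sum_{i=1}^5\Big(-\tfrac12L_i^2-L_iL_{i+1}+L_iL_{i+2}\Big)+\frac{5\pi^2}6 .
\end{equation}
Put $e_1=\log(1-\beta)$ and $e_2=\log(s_{a'a}/s_{a'\hat a})$. Substitution gives exactly
\begin{multline}
f^{\rm pent}-f^{\rm sq}=-\frac12\log^2\frac{-s_{as}s_{sb}}{\mu^2P^2}-\zeta_2\\
-\frac12(e_1-e_2)^2+(e_1-e_2)\log\frac\beta\alpha-(e_1+e_2)\Lambda .
\end{multline}
Since $\hat p_a=(1+\alpha)p_a+k+O(\delta^2)$, we have $e_1\simeq-\beta$ and $e_2\simeq-\alpha-v_a$. This gives \eqref{pref} and \eqref{S}.

\section{One-loop constants}\label{aC}

The one-loop MHV stress tensor form factor is proportional to $\iint dy\cdot dy'/(y-y')^2$ on the periodic contour. Here $y$ runs over one period and $y'$ over the period that follows $y$ \cite{BSTY}. Its variation under a small periodic deformation is the flux, through the swept area, of the field produced by the contour within one period on either side. The boundary term vanishes because $y$ and its image move in the same way.

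A null edge with endpoints $y_j,y_{j+1}$ produces the potential
\[
\tfrac12\log(r_j/r_{j+1})\,d\log(r_j-r_{j+1}),\qquad r_j=(y-y_j)^2 .
\]
Its field strength is $\frac12\,d\log r_j\wedge d\log r_{j+1}$.

The twist-one term is the part of $f_{n+1}-f_n-f^{\rm pent}+f^{\rm sq}$ linear in $k$ at fixed $\alpha$. To this order, the point $y_o+tp_a$ of the edge $\hat a$ is displaced by $\vartheta(t)\,k$. The profile is $\vartheta=t/\alpha$ for $t<\alpha$ and $\vartheta=(1-t)/(1-\alpha)$ for $t>\alpha$. The source of the field is the $n$-point contour minus the square.

For each cusp define
\begin{equation}
Q_j=y_o-y_j,\qquad \theta_j=\frac{(Q_j+p_a)^2}{Q_j^2},\qquad \omega_j=\frac{2k\cdot Q_j}{Q_j^2}.
\end{equation}
The $Q_j$ are $p_b,\ p_b+p_{b'},\dots$ on one side and $-p_a,\ -p_a-p_{a'},\dots$ on the other. Let $\theta_+=(p_a+p_b+p_{b'})^2/s_{bb'}$.

The edges $a$ and $b$ cancel against the square. The images of $a$ do not contribute, since their potential is proportional to $p_a$. The uncancelled part of $a'$ does not contribute either, since its two functions $r_j$ are proportional on the plane of the deformation. The edge $(y_*,y_4)$, the edge $b'$ and the remaining edges give, in this order,
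\begin{multline}
F_a^{(1)}\simeq-\int_0^1dt\,\vartheta(t)\Big[\frac{v_a}{t(1-t)}+\frac{v_b}{t\,[1+t(\theta_+-1)]}\\
+{\sum_j}'\frac{(\theta_j-1)\omega_{j+1}-(\theta_{j+1}-1)\omega_j}{[1+t(\theta_j-1)][1+t(\theta_{j+1}-1)]}\Big].
\end{multline}
The overall normalization is fixed by the term $-2v\sigma$. The sum runs over the edges $(y_j,y_{j+1})$ that lie fewer than $n$ steps from $a$ on either side, except $a'$, $a$, $b$ and $b'$. For an amplitude it runs once over each edge other than these four.

Taking $\alpha\to0$ and writing $\Psi(\theta)=\theta\log\theta/(\theta-1)$, we find
\begin{equation}\label{Ca}
C_a=-v+v_b\Psi(\theta_+)-{\sum_j}'\big[(\theta_j-1)\omega_{j+1}-(\theta_{j+1}-1)\omega_j\big]
\frac{\Psi(\theta_j)-\Psi(\theta_{j+1})}{\theta_j-\theta_{j+1}} .
\end{equation}
The constant $C_b$ is its mirror image.

For the soft limit of the four-point form factor we have $a'=b'\equiv c$, and the sum has one term:
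\begin{equation}
C_a=-v+2k\cdot p_c\,\Big(\frac1{s_{bc}}-\frac1{s_{ac}}+\frac2{q^2-s_{bc}}\Big)\log\frac{q^2}{s_{bc}} .
\end{equation}
As a check, \eqref{cross} requires $C_a-C_b=-(\mathcal B_a-\mathcal B_b)f_3-\Lambda(v_a-v_b)$. This holds for the known function \cite{BSTY}
\[
f_3=\sum_{i=1}^3\Big[-\tfrac12L_i^2+\tfrac12(L_i-L_{i+1})^2+2\,{\rm Li}_2\big(1-q^2/s_{i,i+1}\big)\Big]+\mbox{const},
\]
on which $\mathcal B_a-\mathcal B_b$ acts as $2k\cdot p_c\,(\partial_{s_{ac}}-\partial_{s_{bc}})$.

\end{document}
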